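\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\nov}[1]{(\!({#1})\!)}
\newcommand{\R}{R_*}

\numberwithin{section}{part}

\begin{document}

\title[A short proof of a finite domination criterion]%
{A short proof of the \textsc{Novikov} homology criterion for finite
  domination over strongly $\bZ^2$-graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $C$ be a bounded complex of finitely generated free modules over
  a strongly $\bZ^2$-graded ring. A theorem of \textsc{H\"uttemann}
  and \textsc{Steers} says that $C$ is finitely dominated over the
  subring of degree zero precisely when its homology vanishes with
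  coefficients in each of eight \textsc{Novikov} rings. We give a
  short, self-contained proof. The domination comes from one explicit
  map, the product of the commutators of the differential with two
  half-plane projections. The converse comes from inverting a matrix
  by a geometric series.
\end{abstract}

\maketitle

\tableofcontents

\part{Finite domination and graded \textsc{Novikov} rings}

\section{Introduction}

Consider a unital ring~$R$, a subring~$A$, and a bounded chain
complex~$C$ of right $R$-modules. One calls $C$ \emph{$A$-finitely
  dominated} if there are a bounded complex~$F$ of finitely generated
free $A$-modules and $A$-linear chain maps $\alpha \colon C \to F$ and
$\beta \colon F \to C$ with $\beta\alpha \simeq \id_C$. It amounts to
the same to ask that $C$ have the $A$-linear homotopy type of a
bounded complex of finitely generated projective $A$-modules
\cite[Proposition~3.2~(ii)]{R85}; we work with the first formulation
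throughout. For \textsc{Laurent} polynomial extensions, the property
is detected by homology with coefficients in rings of formal
\textsc{Laurent} series, also called \textsc{Novikov} rings:

\begin{theorem}[{\textsc{Ranicki} \cite[Theorem~2]{R95}}]
  \label{thm:ranicki}
  For $R = A[x,x\inv]$, a bounded complex~$C$ of finitely generated
  free $R$-modules is $A$-finitely dominated exactly when
  $C \otimes_R A\nov{x}$ and $C \otimes_R A\nov{x\inv}$ are acyclic.
\end{theorem}

With a second variable, the two ends of a line give way to the four
sides and the four corners of a square:

\begin{theorem}[{\textsc{H\"uttemann} and \textsc{Quinn}
    \cite[Theorem~I.1.2]{HQ2}}]
  \label{thm:HQ}
  For $R = A[x,x\inv,y,y\inv]$, a bounded complex~$C$ of finitely
  generated free $R$-modules is $A$-finitely dominated exactly when
  $C \otimes_R N$ is acyclic for each of the eight rings
  \[
    N = A[x,x\inv]\nov{y^{\delta}} \ , \quad
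    A[y,y\inv]\nov{x^{\epsilon}} \ , \quad
    A\nov{x^{\epsilon},y^{\delta}} \qquad
    (\epsilon, \delta \in \{1,-1\}) \ .
  \]
\end{theorem}

\noindent Here $A\nov{x,y}$ is the power series ring in $x$ and~$y$
with $xy$ inverted. The same authors have an iterative criterion
\cite{HQ1} and a toric one \cite{HQ3} for any number of variables.

\textsc{H\"uttemann} and \textsc{Steers} discovered that a strong
grading can take the place of the variables, first in
Theorem~\ref{thm:ranicki} \cite[Theorem~1.3]{HS1} and then in
Theorem~\ref{thm:HQ} \cite{HS2}. More recently, \textsc{Fisher}
\cite[\S3]{F} gave a short proof of Theorem~\ref{thm:ranicki}, valid
for twisted \textsc{Laurent} polynomial rings in one variable, which
rests on \textsc{Brown}'s homological finiteness criterion~\cite{B}.
The purpose of this note is to give a short proof of the theorem
of~\cite{HS2}. It uses none of the criteria just mentioned.

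\section{The main theorem}

Let $R = \bigoplus_{g \in \bZ^2} R_g$ be a unital $\bZ^2$-graded ring,
and put $A = R_{(0,0)}$. The ring is \emph{strongly graded} if
$R_g R_h = R_{g+h}$ for all $g,h \in \bZ^2$. By a \emph{series} we
mean an element $z = (z_g)$ of the $R$-bimodule $\prod_{g} R_g$; its
\emph{support} is the set of all $g = (a,b)$ with $z_g \neq 0$. The
graded \textsc{Novikov} rings are defined by conditions on supports:
\begin{itemize}
\item $\R\nov{x,y}$ consists of the series on whose support both $a$
  and~$b$ are bounded below;
\item $\R[x,x\inv]\nov{y}$ consists of the series on whose support $b$
  is bounded below and takes each value only finitely often;
\item $\R[y,y\inv]\nov{x}$ consists of the series on whose support $a$
  is bounded below and takes each value only finitely often.
\end{itemize}
Writing $x\inv$ for~$x$ inside the double brackets turns the lower
bound on~$a$ into an upper bound, and likewise for $y$ and~$b$. In
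this way we get four \emph{corner rings} and four \emph{side rings}.
All eight contain~$R$, and their multiplication is given by
\begin{equation}
  \label{eq:product}
  (fz)_g = \sum_{h \in \bZ^2} f_h z_{g-h} \ .
\end{equation}

\begin{theorem}[{\textsc{H\"uttemann} and \textsc{Steers} \cite{HS2}}]
  \label{thm:main}
  Suppose that $R$ is strongly $\bZ^2$-graded. A bounded complex~$C$
  of finitely generated free $R$-modules is $R_{(0,0)}$-finitely
  dominated if and only if $C \otimes_R N$ is acyclic for each of the
  eight rings
  \[
    N = \R[x,x\inv]\nov{y^{\delta}} \ , \quad
    \R[y,y\inv]\nov{x^{\epsilon}} \ , \quad
    \R\nov{x^{\epsilon},y^{\delta}} \ ,
  \]
  where $\epsilon, \delta \in \{1,-1\}$.
\end{theorem}

A small example shows how the ``if'' implication will be proved. Take
$R = A[x,x\inv,y,y\inv]$, and let $C$ be the \textsc{Koszul} complex
$R \to R^2 \to R$ with differentials
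\[
  z \mapsto \big( (1-x)z,\, (1-y)z \big) \quad \text{and} \quad
  (p,q) \mapsto (1-x)q - (1-y)p \ .
\]
Once arbitrary series are allowed as coefficients, the whole plane
$\sum_{a,b} x^a y^b$ is a $2$-cycle. Its upper half has as boundary
the line $(0, \sum_a x^a)$, and the right half of this line has as
boundary the point~$1$, which generates $H_0(C) = A$. We shall see
that whenever the \textsc{Novikov} homology vanishes, cutting twice
in this manner is a quasi-isomorphism onto the homology of~$C$. All
its values lie near the point where the two cuts cross, and this gives
the finite domination.

\subsection*{Relation to earlier proofs}

In~\cite{HS2} the ``if'' implication is proved by extending $C$ to a
complex of quasi-coherent diagrams, computing their \textsc{\v Cech}
complexes, and resolving these by further power series rings indexed
by flags of faces of a square. The converse requires an algebraic
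torus built from a homotopy commutative square, a canonical
resolution, and a two-dimensional \textsc{Mather} trick. Here the only
homological algebra needed is the long exact homology sequence,
together with the following textbook fact:
\begin{itemize}
\item[(P)] \emph{Every chain map from a bounded complex of projective
    modules to an acyclic complex is null homotopic.}
\end{itemize}

Several ingredients are borrowed. The exact sequence in
Lemma~\ref{lem:cut} is, in one variable, the one used by
\textsc{Fisher}~\cite{F}, who attributes it to
\textsc{Jaikin-Zapirain}. The underlying comparison of finite and
infinite chains is classical for infinite cyclic covers
\cite{M,HR}. The two steps in Proposition~\ref{prop:theta} run
parallel to the iterative criterion of~\cite{HQ1}, and the finite
subcomplex~$D$ of \S\ref{sec:if} occurs in~\cite{HS2} and, for one
variable, in~\cite{R95}. What shortens the argument is that the
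connecting homomorphisms are written down on chains, where their
composite visibly takes values in~$D$; this also makes
\textsc{Brown}'s criterion unnecessary. For the converse we keep the
operator~$\chi$ and the geometric series of~\cite{HS2}, which descend
from the mapping torus argument of~\cite{R95}. We dispense with the
torus by treating one variable at a time, and the \textsc{Mather}
trick shrinks to the identity known as \textsc{Jacobson}'s lemma.

\subsection*{Structure of the paper}

The next section records two standard properties of strongly graded
rings. The first is used in Part~\ref{part:if}, which proves the
``if'' implication, and the second in Part~\ref{part:onlyif}, which
proves the ``only if'' implication. An appendix notes that the proof
works for strongly $\bZ^n$-graded rings. Until then, $R$ is strongly
$\bZ^2$-graded and $C$ is a bounded complex of finitely generated free
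right $R$-modules.

\section{Strongly graded rings}

For each $g \in \bZ^2$ we have $1 \in R_g R_{-g}$, so there is a
finite sum $1 = \sum_q u_q v_q$ with $u_q \in R_g$ and
$v_q \in R_{-g}$. This is called a \emph{partition of unity of type
  $(g,-g)$}. The next lemma is well known, cf.~\cite{D}.

\begin{lemma}
  \label{lem:strong}
  Let $g \in \bZ^2$.
  \begin{enumerate}
  \item The right $A$-module $R_g$ is finitely generated projective.
  \item For every left $R$-module~$N$, the multiplication map
    $R_g \otimes_A N \to N$ is bijective.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a partition of unity of type $(g,-g)$. Every $r \in R_g$
  satisfies $r = \sum_q u_q (v_q r)$ with $v_q r \in A$. Hence the
  elements~$u_q$ and the maps $r \mapsto v_q r$ form a finite dual
  basis, proving~(1). By the same identity,
  $w \mapsto \sum_q u_q \otimes v_q w$ is inverse to the map in~(2).
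\end{proof}

\part{Vanishing \textsc{Novikov} homology implies finite domination}
\label{part:if}

\section{Chains with prescribed supports}

Say that a set of integers has \emph{type} $0$, $+$ or~$-$ if it is
bounded, bounded below or bounded above, respectively, and that every
set of integers has type~$\infty$. For $i,j \in \{0,+,-,\infty\}$ let
$R^{i,j}$ be the $R$-bimodule of those series whose support lies in
the product of a set of type~$i$ with a set of type~$j$, and put
\[
  C^{i,j} = C \otimes_R R^{i,j} \ .
\]
Thus $C^{0,0} = C$, and the four bimodules $R^{\pm,\pm}$ are the
corner rings.

Fix a basis of each~$C_k$. An element of $C^{i,j}_k$ is then a finite
column with entries in~$R^{i,j}$, and the differential~$d$ is left
multiplication by a matrix over~$R$. In particular, all the $C^{i,j}$
are subcomplexes of~$C^{\infty,\infty}$. The support of a column is
the union of the supports of its entries. Since $C$ is bounded, we can
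choose an integer $\ell \geq 1$ such that all entries of all the
matrices are supported in $[-\ell,\ell]^2$. Then \emph{$d$ enlarges
  supports by at most~$\ell$ in each coordinate direction.}

\begin{lemma}
  \label{lem:eight}
  If $C \otimes_R N$ is acyclic for all eight rings~$N$, then the
  eight complexes $C^{\pm,\pm}$, $C^{\infty,\pm}$ and $C^{\pm,\infty}$
  are acyclic.
\end{lemma}

\begin{proof}
  For the four complexes $C^{\pm,\pm}$ this is the hypothesis on the
  corner rings. By symmetry it remains to treat $C^{\infty,+}$. Let
  $N = \R[x,x\inv]\nov{y}$. For $f \in N$ and $z \in R^{\infty,+}$ the
  sum~\eqref{eq:product} is finite: in a non-zero term the second
  coordinate of~$h$ is bounded below because of~$f$ and above because
  of~$z$, and each value of that coordinate occurs only finitely often
  in the support of~$f$. The same reasoning applies to triple products
  $f'fz$ with $f' \in N$. Hence $R^{\infty,+}$ is a left $N$-module,
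  and
  \[
    C^{\infty,+} \cong (C \otimes_R N) \otimes_N R^{\infty,+} \ .
  \]
  The $N$-module complex $C \otimes_R N$ is contractible by~(P), and
  therefore $C^{\infty,+}$ is contractible too.
\end{proof}

\section{Cutting along the axes}

Let $\pi_x$ be the operator on~$C^{\infty,\infty}$ which deletes all
components of degree $(a,b)$ with $a<0$, and let $\pi_y$ delete those
with $b<0$. Both are right $A$-linear. The commutators
\[
  \partial_x = d\pi_x - \pi_x d \qquad \text{and} \qquad
  \partial_y = d\pi_y - \pi_y d
\]
lower the chain degree by one, and anticommute with~$d$ since
$d^2 = 0$. Like~$d$, they enlarge supports by at most~$\ell$.
Moreover, the formula
\[
  \partial_x = (1-\pi_x)\, d\, \pi_x - \pi_x\, d\, (1-\pi_x)
\]
shows that \emph{all values of~$\partial_x$ are supported in the strip
  $|a| \leq \ell$}. Similarly, \emph{all values of~$\partial_y$ are
  supported in the strip $|b| \leq \ell$}. In particular, $\partial_x$
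maps $C^{\infty,j}$ to~$C^{0,j}$, and $\partial_y$ maps $C^{i,\infty}$
to~$C^{i,0}$.

\begin{lemma}
  \label{lem:cut}
  Let $i,j \in \{0,+,-,\infty\}$.
  \begin{enumerate}
  \item If $C^{+,j}$ and $C^{-,j}$ are acyclic, then $\partial_x$
    induces isomorphisms $H_k(C^{\infty,j}) \cong H_{k-1}(C^{0,j})$
    for all~$k$.
  \item If $C^{i,+}$ and $C^{i,-}$ are acyclic, then $\partial_y$
    induces isomorphisms $H_k(C^{i,\infty}) \cong H_{k-1}(C^{i,0})$
    for all~$k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By symmetry we need only prove~(1). The subcomplexes $C^{+,j}$
  and~$C^{-,j}$ have intersection~$C^{0,j}$ and sum~$C^{\infty,j}$, so
  the sequence
  \[
    0 \longrightarrow C^{0,j} \xrightarrow{\ c \,\mapsto\, (c,-c)\ }
    C^{+,j} \oplus C^{-,j} \xrightarrow{\ \text{sum}\ } C^{\infty,j}
    \longrightarrow 0
  \]
  is exact. Its middle term is acyclic, so its connecting
  homomorphisms are bijective. A cycle $z$ of~$C^{\infty,j}$ lifts to
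  the pair $(\pi_x z,\, z - \pi_x z)$, whose boundary is
  $(\partial_x z, -\partial_x z)$. Thus the connecting homomorphisms
  are induced by~$\partial_x$.
\end{proof}

\section{Constructing the domination}
\label{sec:if}

Let $E$ be the shifted complex with $E_k = C^{\infty,\infty}_{k+2}$
and differential~$d$. Then
\[
  \theta = \partial_x \partial_y \colon E \longrightarrow C
\]
is an $A$-linear chain map, and by the remarks preceding
Lemma~\ref{lem:cut} all its values are supported in the square
$[-2\ell,2\ell]^2$.

\begin{proposition}
  \label{prop:theta}
  If $C \otimes_R N$ is acyclic for all eight rings~$N$, then $\theta$
  is a quasi-isomorphism.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:eight} we may apply Lemma~\ref{lem:cut}~(2) with
  $i = +$, $-$ and~$\infty$. The first two choices give
  $H_{k-1}(C^{\pm,0}) \cong H_k(C^{\pm,\infty}) = 0$ for all~$k$, so
  we may also apply Lemma~\ref{lem:cut}~(1) with $j=0$. Hence both
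  maps in
  \[
    H_{k+2}(C^{\infty,\infty}) \xrightarrow{\ \partial_y\ }
    H_{k+1}(C^{\infty,0}) \xrightarrow{\ \partial_x\ } H_k(C^{0,0})
  \]
  are isomorphisms.
\end{proof}

\begin{proof}[Proof of ``if'' in Theorem~\ref{thm:main}]
  The mapping cone of~$\theta$ is acyclic by
  Proposition~\ref{prop:theta}, and $C$ is a bounded complex of
  projective $A$-modules by Lemma~\ref{lem:strong}~(1). By~(P), the
  inclusion of~$C$ into the cone is null homotopic. The two components
  of a null homotopy $C_k \to E_k \oplus C_{k+1}$ are an $A$-linear
  chain map $\sigma \colon C \to E$ and a homotopy
  $\theta\sigma \simeq \id_C$.

  Choose $m$ with $C_k = 0$ for $k>m$. For $k \leq m$ let $D_k$
  consist of the elements of~$C_k$ supported in the square
  \[
    |a|, |b| \leq (m-k+2)\,\ell \ .
  \]
  By the choice of~$\ell$ these modules form a subcomplex~$D$ of~$C$,
  and $D$ contains the image of~$\theta$. Thus $\id_C$ is homotopic to
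  the composite
  \[
    C \xrightarrow{\ \theta\sigma\ } D \xrightarrow{\ \subseteq\ } C \ .
  \]
  Each $D_k$ is a finite direct sum of modules~$R_g$, hence is
  finitely generated projective over~$A$. Adding complements, with
  zero differential, makes $D$ a direct summand of a bounded complex
  of finitely generated free $A$-modules. So $C$ is $A$-finitely
  dominated.
\end{proof}

\part{Finite domination implies vanishing \textsc{Novikov} homology}
\label{part:onlyif}

\section{Adjoining indeterminates}

Let $N$ be one of the eight rings. Rotating the grading of~$R$ through
a right angle changes neither~$A$ nor the fact that the grading is
strong, and it permutes the side rings and the corner rings
cyclically. We may therefore assume that $N$ is $\R[y,y\inv]\nov{x}$
or $\R\nov{x,y}$. In both cases
\begin{equation}
  \label{eq:ray}
  \prod_{p \geq 0} R_{(p,0)} \subseteq N \ .
\end{equation}

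Let $\Lambda = N[s,s\inv,t,t\inv]$ be the ordinary \textsc{Laurent}
polynomial ring over~$N$ in two central indeterminates. We make
$\Lambda$ a left $R$-module by means of the ring homomorphism
\[
  \rho \colon R \longrightarrow \Lambda \ , \qquad
  \rho(r) = r\, s^{-a} t^{-b} \quad \text{for } r \in R_{(a,b)} \ ,
\]
and put $X = C \otimes_R \Lambda$. This is a complex of free
$\Lambda$-modules which becomes $C \otimes_R N$ on setting $s=t=1$. As
a complex of $N$-modules, however, it depends only on the $A$-module
structure of~$C$:

\begin{lemma}
  \label{lem:untwist}
  The map $\mu \colon C \otimes_A N \to X$,
  $c \otimes w \mapsto c \otimes w$, is an isomorphism of complexes of
  right $N$-modules. Under~$\mu$, multiplication by~$s$ corresponds to
  the $N$-linear chain map
  \[
    \chi (c \otimes w) = \sum_q c u_q \otimes v_q w \ ,
  \]
  where $1 = \sum_q u_q v_q$ with $u_q \in R_{(-1,0)}$ and
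  $v_q \in R_{(1,0)}$.
\end{lemma}

\begin{proof}
  The chain map~$\mu$ is well defined because $\rho$ is the identity
  on~$A$. As each~$C_k$ is free, it suffices to check bijectivity for
  the module~$R$. In that case $\mu$ is the direct sum of the maps
  \[
    R_{(a,b)} \otimes_A N \longrightarrow N s^{-a} t^{-b} \ , \qquad
    r \otimes w \mapsto rw\, s^{-a} t^{-b} \ ,
  \]
  which are bijective by Lemma~\ref{lem:strong}~(2). Finally,
  $\rho(u_q) = u_q s$, so $\mu$ sends $\sum_q c u_q \otimes v_q w$ to
  $c \otimes \sum_q u_q s v_q w = (c \otimes w)\, s$.
\end{proof}

\section{The geometric series}

\begin{proposition}
  \label{prop:one-minus-s}
  If $C$ is $A$-finitely dominated, then multiplication by $1-s$ is a
  quasi-isomorphism $X \to X$.
\end{proposition}

\begin{proof}
  Choose $\alpha \colon C \to F$ and $\beta \colon F \to C$ as in the
  definition of finite domination, and use the same letters for the
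  maps obtained by applying $- \otimes_A N$. Consider the $N$-linear
  endomorphism $T = \alpha\chi\beta$ of $F \otimes_A N$. For a basis
  element~$e$ of~$F_k$ we have
  \[
    T(e \otimes 1) = \sum_q \alpha\big( \beta(e) u_q \big) \otimes v_q \ ,
  \]
  so in each chain degree $T$ is given by a finite square matrix with
  entries in $\sum_q A v_q \subseteq R_{(1,0)}$. Its $p$th power has
  entries in~$R_{(p,0)}$. By~\eqref{eq:ray}, the series
  $\sum_{p \geq 0} T^p$ is a matrix over~$N$, and it is inverse to
  $1-T$. It follows that $1 - \chi\beta\alpha$ is an automorphism of
  $C \otimes_A N$; indeed, multiplying out shows that
  \[
    (1 - \chi\beta\alpha)\inv = 1 + \chi\beta\, (1-T)\inv \alpha \ .
  \]
  Since $\beta\alpha \simeq \id$, the map $1-\chi$ is homotopic to
  this automorphism, and hence is a quasi-isomorphism. Now apply
  Lemma~\ref{lem:untwist}.
\end{proof}

\begin{proof}[Proof of ``only if'' in Theorem~\ref{thm:main}]
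  Let $Y = C \otimes_R N[t,t\inv]$ be the complex obtained from~$X$ by
  setting $s=1$. As $C$ consists of free $R$-modules, there are short
  exact sequences
  \begin{gather*}
    0 \longrightarrow X \xrightarrow{\ 1-s\ } X \longrightarrow Y
    \longrightarrow 0 \ , \\
    0 \longrightarrow Y \xrightarrow{\ 1-t\ } Y \longrightarrow
    C \otimes_R N \longrightarrow 0 \ .
  \end{gather*}
  By the first sequence and Proposition~\ref{prop:one-minus-s}, $Y$ is
  acyclic. By the second, so is $C \otimes_R N$.
\end{proof}

\section*{Appendix. Strongly $\bZ^n$-graded rings}

Let $R$ now be strongly $\bZ^n$-graded, $n \geq 1$, with degree zero
subring~$A$. For a word $I \in \{0,+,-,\infty\}^n$ define $R^I$ as
before, with one condition on each coordinate. Call $I$ \emph{signed}
if it contains a letter $+$ or~$-$. For each of the $3^n-1$ signed
words without the letter~$0$, let $N^I \subseteq R^I$ consist of the
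series which have only finitely many non-zero components for each
fixed value of the tuple of coordinates labelled $+$ or~$-$. The count
in the proof of Lemma~\ref{lem:eight} shows that $N^I$ is a ring and
that $R^I$ is a left $N^I$-module. For $n=2$ these are the eight rings
of Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Theorem.} \emph{A bounded complex~$C$ of finitely
  generated free $R$-modules is $A$-finitely dominated if and only if
  all $3^n-1$ complexes $C \otimes_R N^I$ are acyclic.}

\begin{proof}
  Suppose that these complexes are acyclic. Then
  $C^I = C \otimes_R R^I$ is acyclic for every signed word~$I$, by
  induction on the number of zeros in~$I$. If there is none, argue as
  in Lemma~\ref{lem:eight}. Otherwise, replacing one zero by $+$, $-$
  or~$\infty$ gives three signed words with fewer zeros, and the
  argument of Lemma~\ref{lem:cut} applies to that coordinate. The same
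  argument now shows that each factor of
  $\theta = \partial_1 \cdots \partial_n \colon
  C^{\infty,\ldots,\infty} \to C$ induces isomorphisms on homology,
  where $\partial_\nu$ is the commutator belonging to the $\nu$th
  coordinate. So $\theta$ is a quasi-isomorphism once its source is
  shifted by~$n$ and given the differential $(-1)^n d$. Its values are
  supported in $[-n\ell,n\ell]^n$, and we conclude as in
  \S\ref{sec:if}, with $m-k+n$ in place of $m-k+2$.

  Conversely, after permuting and reflecting coordinates we may assume
  that $I$ begins with~$+$, so that $N^I$ contains
  $\prod_{p \geq 0} R_{(p,0,\ldots,0)}$. Form $X$ using $n$
  indeterminates $s_1, \ldots, s_n$. The proofs of
  Lemma~\ref{lem:untwist} and Proposition~\ref{prop:one-minus-s} show
  that $1-s_1$ is a quasi-isomorphism. Setting $s_1, \ldots, s_n$
  equal to~$1$ one after the other therefore produces acyclic
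  complexes, the last of which is $C \otimes_R N^I$.
\end{proof}

\end{document}
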